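\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\GS}{\mathsf{GS}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Bs}{\mathbf{B}^{\S}}
\newcommand{\Xit}{\Xi^{\times}}
\newcommand{\psh}{\mathsf{psh}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\pal}{\mathfrak{C}}
\newcommand{\stick}{(\shortmid)}
\newcommand{\id}{\mathrm{id}}

\title[The nerve theorem for circuit algebras]{A short proof of the graphical nerve theorem for circuit algebras}
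\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raynor's nerve theorem identifies circuit algebras with the Segal presheaves on a category of graphs. Its proof combines an iterated distributive law with the theory of monads with arities. This paper gives an elementary proof that uses neither. The variables in each circuit algebra axiom are arranged in the shape of a graph, and the Yoneda lemma then carries the axioms from free algebras to any Segal presheaf. The monad and the graphical category are described explicitly, and the distributive laws are recovered at the end as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The elements of a circuit algebra have coloured ends, which can be wired together in any pattern, planar or not. Bar-Natan and Dancso \cite{BND17} defined these relatives of planar algebras \cite{Jon99} in order to study finite type invariants, and the oriented ones are known to be wheeled props \cite{DHR21}.

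In \cite{Ray22}, Raynor compared the category $\CA$ of set-valued circuit algebras, with arbitrary involutive sets of colours, to the category $\CO$ of \emph{circuit operads}. The latter are graphical species \cite{JK11} with a product, contractions and units satisfying a short list of axioms. She proved the next two theorems \cite[Theorems~1.2, 1.3 and~10.4]{Ray22}, of which the second is the main subject of this paper.

\begin{thm}[Proposition~\ref{prop:CA} and Theorem~\ref{thm:CO}]\label{thm:intro-monad}
There is a monad $\OO$ on the category $\GS$ of graphical species whose category of algebras is equivalent to both $\CA$ and $\CO$.
\end{thm}

Let $\Xit$ be the category whose objects are graphs, not necessarily connected, and whose morphisms are all the morphisms between the circuit algebras that they freely generate.

\begin{thm}[Theorem~\ref{thm:nerve}]\label{thm:intro-nerve}
The nerve functor $N\colon\CA\to\psh(\Xit)$ is fully faithful. A presheaf $P$ is in its essential image if and only if, for every graph $\G$, the canonical map
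\[P(\G)\longrightarrow \lim\nolimits_{(\C,b)\in\el(\G)}P(\C)\]
is a bijection.
\end{thm}

The proof in \cite{Ray22} applies the abstract nerve theorem of \cite{BMW12,Web07}. To verify its hypotheses, the monad is split into three monads related by distributive laws, graphical species are replaced by pointed ones, and certain categories of factorisations are shown to be connected. Much of this rests on the analysis of modular operads in \cite{Ray21}. The revised account \cite[Theorem~8.4]{Ray24} keeps the approach, and discusses variants that draw on \cite{BMW12} and on the algebraic patterns of \cite{CH21}.

None of these constructions is needed. Each basic operation of a circuit operad is represented by a morphism of $\Xit$, and so acts on any Segal presheaf $P$. By the Yoneda lemma, an element of $P(\G)$ gives a map out of the free circuit operad on $\G$, and this map preserves the operations. Such maps do two jobs. They carry the axioms from free circuit operads to $P$, and they are the components of an isomorphism between $P$ and a nerve. In particular, no composite in $\Xit$ has to be computed or factorised.

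The principle behind this argument is not new. It belongs to the functorial semantics of Lawvere and Linton \cite{Lin66}, and Bourke and Garner \cite[Section~6]{BG19} proved in great generality that monads presented by operations and equations with prescribed arities satisfy the nerve theorem for those arities. They call such monads \emph{nervous}. In \cite{Ray24}, nervousness of $\OO$ is noted as a consequence of Theorem~\ref{thm:intro-nerve}. The contribution here is to observe that the circuit operad axioms already form such a presentation, and to give a direct proof that does not invoke the general theory. The closest direct argument is that of Hackney, Robertson and Yau \cite{HRY20}, who build a modular operad from a Segal presheaf on a category of connected graphs, with morphisms defined combinatorially.

\subsection{Details and overview}

Section~\ref{sec:defs} gives the definitions and proves a lifting criterion for the circuit operad axioms. Section~\ref{sec:monad} proves Theorem~\ref{thm:intro-monad} and describes the morphisms of $\Xit$. The monad is the usual one of decorated graphs with free loops, as in \cite{MMS09,YJ15,HRY20}, and the comparison with the axioms is of a familiar kind (see also \cite{DHR21,Ray25}).

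The nerve theorem is proved in Section~\ref{sec:nerve}. For circuit operads, the only fact that it takes from Section~\ref{sec:monad} is that free objects exist. Section~\ref{sec:dist}, on which nothing else depends, recovers the iterated distributive law of \cite[Theorem~1.4]{Ray22}.

All structures are set-valued, as they are in Raynor's nerve theorem. The proofs of Theorems~\ref{thm:intro-monad} and~\ref{thm:intro-nerve} assume only elementary category theory.

\section{Graphs, graphical species, and circuit operads}\label{sec:defs}

The definitions in this section are those of \cite{JK11} and \cite[Sections~5 and~6]{Ray22}, written in terms of elements.

\subsection{Graphs}

A \emph{graph} $\G$ consists of a finite set $E$ of \emph{edges} with a fixed point free involution $\tau$, a subset $H\subset E$ of \emph{half-edges}, and a map from $H$ to a finite set $V$ of \emph{vertices}. The fibre over $v\in V$ is written $H_v$. The edges outside $H$ are the \emph{ports}. An orbit of $\tau$ will be called a \emph{strand}, and a strand made of two ports is a \emph{stick component}. Graphs may be disconnected, and the empty graph $\oslash$ is allowed.

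An \emph{\'etale morphism} $f\colon\G\to\G'$ is a pair of maps $E\to E'$ and $V\to V'$, the first of which commutes with $\tau$ and takes each $H_v$ bijectively to $H'_{f(v)}$. These are the morphisms of a category $\Gr$.

The \emph{stick} $\stick$ has edges $\mathbf 2=\{1,2\}$ and no vertices. For a finite set $X$, the \emph{corolla} $\C_X$ has one vertex, ports $x\in X$, and half-edges $x^\dagger=\tau x$. For distinct $x,y\in X$, the graph $\C_X^{x\ddagger y}$ is obtained by deleting the ports $x,y$ and setting $\tau x^\dagger=y^\dagger$. Doing this for two disjoint pairs gives $\C_X^{w\ddagger x,\,y\ddagger z}$.

\subsection{Graphical species}

Let $\Bs\subset\Gr$ be the full subcategory on the stick and the corollas. The category of \emph{graphical species} is the presheaf category $\GS=\psh(\Bs)$. Thus a graphical species $S$ has
\begin{itemize}
\item a \emph{palette}, that is, a set $S_\S=S\stick$ of \emph{colours} with an involution $\omega$;
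\item sets $S_X=S(\C_X)$, with functorial relabelling maps $a\mapsto\sigma a$ along bijections $\sigma\colon X\to X'$;
\item a colour $a(x)$ for each $a\in S_X$ and $x\in X$, such that $(\sigma a)(\sigma x)=a(x)$.
\end{itemize}

A graph $\G$ defines the species $\Upsilon\G=\Gr(-,\G)|_{\Bs}$, whose category of elements is written $\el(\G)$. The set of \emph{$S$-structures on $\G$} is
\begin{equation}\label{eq:structures}
S(\G)=\lim\nolimits_{(\C,b)\in\el(\G)}S(\C)=\GS(\Upsilon\G,S).
\end{equation}
A morphism from the stick to $\G$ is an edge, and a morphism from a corolla is a vertex together with a labelling of its half-edges. So an $S$-structure consists of a \emph{colouring} $\lambda\colon E\to S_\S$, with $\lambda\tau=\omega\lambda$, and \emph{decorations} $a_v\in S_{H_v}$, with $a_v(h)=\lambda(\tau h)$ for all $h\in H_v$. In particular, $S(\oslash)$ is a singleton,
\[S(\G\amalg\G')=S(\G)\times S(\G'),\qquad S(\C_X^{x\ddagger y})=\{a\in S_X : a(x)=\omega a(y)\},\]
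and $S(\C_X^{w\ddagger x,\,y\ddagger z})$ is cut out of $S_X$ by the two corresponding conditions.

\subsection{Circuit operads}

It is convenient to separate the operations from the axioms.

\begin{defn}\label{def:pre}
A \emph{precircuit operad} is a graphical species $A$ with functions
\begin{align*}
\boxtimes&\colon A(\C_X\amalg\C_Y)\to A_{X\amalg Y}, & \circleddash&\colon A(\oslash)\to A_{\varnothing},\\
\zeta^{x\ddagger y}&\colon A(\C_X^{x\ddagger y})\to A_{X\setminus\{x,y\}}, & \epsilon&\colon A\stick\to A_{\mathbf 2},
\end{align*}
for all finite sets $X,Y$ and all two-element subsets $\{x,y\}\subset X$. A \emph{homomorphism} is a morphism of graphical species that commutes with these operations.
\end{defn}

Each operation therefore has the form $\theta\colon A(\G_\theta)\to A_{X_\theta}$, where $\G_\theta$ is a graph and $X_\theta$ is its set of ports.

\begin{defn}\label{def:CO}
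A \emph{circuit operad} is a precircuit operad $A$ in which both sides of each equation below are defined and equal, for all values of the variables in $A(\G)$, where $\G$ is the graph on the right.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\text{(E1)} & (a\boxtimes b)(x)=a(x),\quad \sigma a\boxtimes\rho b=(\sigma\amalg\rho)(a\boxtimes b) & \C_X\amalg\C_Y\\
\text{(E2)} & a\boxtimes b=b\boxtimes a & \C_X\amalg\C_Y\\
\text{(E3)} & a\boxtimes\circleddash=a & \C_X\\
\text{(E4)} & (\zeta^{x\ddagger y}a)(z)=a(z),\quad \zeta^{\sigma x\ddagger\sigma y}(\sigma a)=\sigma(\zeta^{x\ddagger y}a) & \C_X^{x\ddagger y}\\
\text{(E5)} & \epsilon(c)(1)=c,\quad \epsilon(\omega c)=(1\,2)\,\epsilon(c) & \stick\\
\text{(C1)} & (a\boxtimes b)\boxtimes d=a\boxtimes(b\boxtimes d) & \C_X\amalg\C_Y\amalg\C_Z\\
\text{(C2)} & \zeta^{w\ddagger x}\zeta^{y\ddagger z}a=\zeta^{y\ddagger z}\zeta^{w\ddagger x}a & \C_X^{w\ddagger x,\,y\ddagger z}\\
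\text{(C3)} & \zeta^{x\ddagger y}(a\boxtimes b)=(\zeta^{x\ddagger y}a)\boxtimes b & \C_X^{x\ddagger y}\amalg\C_Y\\
\text{(U)} & \zeta^{x\ddagger 2}\bigl(a\boxtimes\epsilon(a(x))\bigr)=a & \C_X
\end{array}
\]
Here $\sigma,\rho$ are arbitrary bijections, the canonical bijections between disjoint unions are suppressed, and in (U) the label $1$ is renamed $x$. Circuit operads and homomorphisms form the category $\CO$.
\end{defn}

Conditions (E1)--(E5) spell out the requirements on colours, symmetry and units that accompany the operations in \cite[Section~5]{Ray22}, where some of them are left implicit. What matters is that the right-hand column can be filled in at all.

\begin{lem}\label{lem:lift}
Let $B$ be a precircuit operad. Suppose that, for every graph $\G$ and every $\beta\in B(\G)$, there are a circuit operad $A$, a homomorphism $f\colon A\to B$ and a structure $\alpha\in A(\G)$ with $f\alpha=\beta$. Then $B$ is a circuit operad.
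\end{lem}

\begin{proof}
An assignment of values in $B$ to the variables of an axiom is an element $\beta\in B(\G)$, for the graph $\G$ listed with that axiom. Choose $A$, $f$ and $\alpha$ as in the hypothesis. At $\alpha$, the two sides are defined and equal. The map $f$ commutes with colours, $\omega$, relabellings and operations. In particular, it preserves the condition $a(x)=\omega a(y)$ under which a contraction is defined. Hence the two sides are defined and equal at $\beta$.
\end{proof}

\section{A monad for circuit algebras}\label{sec:monad}

This section identifies circuit algebras with circuit operads and describes the free ones.

\subsection{Wiring diagrams and circuit algebras}

A \emph{wiring diagram} with palette $(\pal,\omega)$ is a graph with a colouring $\lambda$ in $\pal$, together with a finite multiset of $\omega$-orbits, called its \emph{circles}.

Let $w$ be a wiring diagram. For each vertex $v$, let $w_v$ be a wiring diagram whose ports are labelled by $H_v$, the port $h$ having colour $\lambda(\tau h)$. To \emph{substitute} the $w_v$ into $w$, regard every strand as an interval with its two edges as endpoints, and glue each half-edge $h\in H_v$ of $w$ to the port $h$ of $w_v$. The new diagram has the vertices and half-edges of the $w_v$ and the ports of $w$. Its strands are the intervals of the glued $1$-manifold.

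Along a component of this manifold, the colours of successive endpoints alternate between some $c$ and $\omega c$. So the ends of each new strand have dual colours, and each closed component determines an $\omega$-orbit. These orbits, together with the circles of $w$ and of the $w_v$, are the circles of the new diagram. Substitution is associative, since gluing in stages gives the same manifold in either order, and corollas are its units.

If its vertices, its ports and each set $H_v$ are ordered, then a wiring diagram is precisely a coloured Brauer diagram with pairing $\tau$, from the concatenation of the lists $(\lambda(\tau h))_{h\in H_v}$ to the list of colours of the ports. Such ordered diagrams, under substitution, form the operad $\mathrm{WD}^{(\pal,\omega)}$ of \cite[Section~4]{Ray22}. Its colours are the finite lists in $\pal$.

\begin{defn}
A \emph{circuit algebra} is a palette $(\pal,\omega)$ together with an algebra $A=(A(\mathbf c))_{\mathbf c}$ in sets for $\mathrm{WD}^{(\pal,\omega)}$. A morphism $A\to A'$ in $\CA$ is a map of palettes $\phi$ with maps $A(\mathbf c)\to A'(\phi\mathbf c)$ that commute with the action of wiring diagrams.
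\end{defn}

For a graphical species $S$, an \emph{$S$-decorated diagram} is a triple $(\G,\alpha,\ell)$ of a graph, a structure $\alpha\in S(\G)$ and a finite multiset $\ell$ of $\omega$-orbits in $S_\S$. Define a species $OS$, with the same palette as $S$, by
\[OS_X=\{\,S\text{-decorated diagrams with ports labelled bijectively by }X\,\}/\cong.\]
The colour of a diagram at $x$ is the colour of its port $x$. Decorated corollas give $\eta\colon S\to OS$, and substitution gives $\mu\colon O^2S\to OS$. Since substitution is associative and unital, $\OO=(O,\mu,\eta)$ is a monad on $\GS$.

\begin{prop}\label{prop:CA}
The category $\CA$ is equivalent to the category $\GS^{\OO}$ of $\OO$-algebras.
\end{prop}

\begin{proof}
Let $A$ be a circuit algebra. Corollas, with their different orderings, act on it by permutations. So the sets $A_{\{1,\dots,n\}}=\coprod_{\mathbf c\in\pal^n}A(\mathbf c)$ extend, uniquely up to isomorphism, to a graphical species. The action of a diagram is compatible with reordering its vertices, by equivariance, and with reordering its half-edges and ports, by composition with corollas. It therefore defines a morphism $\xi\colon OA\to A$ that is the identity on colours. The unit and associativity laws of the operad action say that $\xi\eta=\id$ and $\xi\circ O\xi=\xi\mu$.

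Conversely, the structure map of an $\OO$-algebra is the identity on colours, because $\xi\eta=\id$, and it gives an action of ordered diagrams by forgetting the orders. These constructions are mutually inverse up to natural isomorphism, and the two notions of morphism agree.
\end{proof}

\subsection{Circuit algebras are circuit operads}

An $\OO$-algebra $(A,\xi)$ is a precircuit operad, with
\begin{equation}\label{eq:ops}
\theta(\alpha)=\xi(\G_\theta,\alpha,\varnothing)\qquad\text{for }\alpha\in A(\G_\theta),
\end{equation}
and morphisms of $\OO$-algebras are homomorphisms.

\begin{thm}\label{thm:CO}
Formula \eqref{eq:ops} defines an isomorphism of categories $\GS^{\OO}\cong\CO$ over $\GS$.
\end{thm}

\begin{proof}
In a free algebra $OS$, the product is disjoint union, $\circleddash$ is the empty diagram, and $\epsilon(c)$ is a coloured stick. The contraction $\zeta^{x\ddagger y}$ glues the ports $x$ and $y$, making a circle if they are the ends of one strand. The axioms hold because these operations respect colours and labels, unions and gluings can be performed in any order, and gluing a stick to a port changes nothing. For an arbitrary algebra $(A,\xi)$, each $\beta\in A(\G)$ is the image of $\eta\beta$ under the homomorphism $\xi\colon OA\to A$. So $A$ is a circuit operad by Lemma~\ref{lem:lift}.

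Conversely, let $A$ be a circuit operad. Call a diagram \emph{regular} if it has no stick components and no circles. The \emph{value} $\langle w\rangle$ of a regular $A$-decorated diagram is obtained by forming the product of all its decorations, contracting every strand contained in $H$, and renaming each remaining half-edge $h$ by the port $\tau h$. By (E1)--(E4), (C1) and (C2), this is independent of all orderings, is invariant under isomorphism, and has the colours of the ports. It has two further properties.

(i) \emph{If $w$ is regular and each decoration $a_v$ is the value of a regular diagram $w_v$, then substituting the $w_v$ into $w$ gives a regular diagram with value $\langle w\rangle$.} Every glued component contains a strand of some $w_v$, and so ends at a half-edge. This gives regularity. The values agree because (C3) and (E2) move the contractions in each $\langle w_v\rangle$ outside the product.

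To \emph{insert a unit} on a strand is to subdivide it by a vertex with half-edges $1,2$ and decoration $\epsilon(c)$, where $c$ is the colour of the edge paired with $1$. On a circle, the half-edges $1$ and $2$ are paired with each other, and $c$ is either member of the orbit. By (E5), the result is independent of these choices up to isomorphism.

(ii) \emph{Inserting a unit in a regular diagram does not change its value.} The strand contains some $h\in H_v$. Pair the new half-edge $2$ with $h$, so that $c=\lambda(\tau h)=a_v(h)$. By (i), the two decorations $a_v$ and $\epsilon(c)$ may be replaced by the single decoration $\zeta^{h\ddagger2}(a_v\boxtimes\epsilon(c))$, which is $a_v$ by (U).

For any $w\in OA_X$, let $w^+$ be the regular diagram obtained by inserting one unit on each stick component and each circle, and put $\xi(w)=\langle w^+\rangle$. This defines a morphism $\xi\colon OA\to A$ with $\xi\eta=\id$. A regular diagram obtained from $w$ by inserting units can also be obtained from $w^+$ in this way, so by (ii) its value is $\xi(w)$.

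Now let $u\in O^2A_X$ have decorations $w_v$. In $(O\xi(u))^+$, substitute $w_v^+$ at each original vertex $v$, leaving the inserted units alone. By (i), the result is regular and has value $\xi(O\xi(u))$. It is also obtained from $\mu(u)$ by inserting units, so its value is $\xi(\mu u)$. Hence $(A,\xi)$ is an $\OO$-algebra. Homomorphisms commute with $\xi$, since $\xi$ is built from the operations.

Applying \eqref{eq:ops} to this $\xi$ returns the original operations. Finally, two algebra structures $\xi,\xi'$ that induce the same operations on $A$ are equal. Indeed, both are homomorphisms $OA\to A$, and they agree on colours and on $\eta(A)$. These generate $OA$, because every diagram is obtained by gluing ports in a disjoint union of corollas and sticks.
\end{proof}

This proves Theorem~\ref{thm:intro-monad}. From now on, $\CA$ and $\CO$ are identified.

\subsection{The graphical category}

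By Theorem~\ref{thm:CO}, the forgetful functor $\CO\to\GS$ has the left adjoint $F\colon S\mapsto OS$. Write $F\G$ for $F\Upsilon\G$.

\begin{defn}
The category $\Xit$ has graphs as objects, and $\Xit(\G,\K)=\CO(F\G,F\K)$.
\end{defn}

Left adjoints are unique up to isomorphism, so this is the category of \cite[Section~10]{Ray22}. Its morphisms can be read off from $\Xit(\G,\K)\cong(O\Upsilon\K)(\G)$, since a $\Upsilon\K$-structure on a graph is an \'etale morphism to $\K$. A morphism $\G\to\K$ is a $\tau$-equivariant map $\lambda\colon E(\G)\to E(\K)$ together with, for each vertex $v$ of $\G$, an isomorphism class of the following data:
\begin{itemize}
\item a graph $\G_v$ with ports labelled by $H_v$;
\item an \'etale morphism $\G_v\to\K$ that sends each port $h$ to $\lambda(\tau h)$;
\item a finite multiset of strands of $\K$, which colour the circles.
\end{itemize}
Composition is substitution. This description is not used below.

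\section{A nerve theorem for circuit operads}\label{sec:nerve}

The \emph{nerve} of a circuit operad $A$ is the presheaf $NA=\CO(F-,A)$ on $\Xit$. In the other direction, restriction along $\Bs\to\Gr\to\Xit$ gives a functor $R\colon\psh(\Xit)\to\GS$. Each presheaf $P$ has \emph{Segal maps}
\[s\colon P(\G)\longrightarrow\lim\nolimits_{(\C,b)\in\el(\G)}P(\C)=RP(\G),\qquad p\longmapsto\bigl(P(Fb)(p)\bigr)_b,\]
which are natural in $P$. It is a \emph{Segal presheaf} if they are all bijective.

\begin{thm}\label{thm:nerve}
The functor $N\colon\CO\to\psh(\Xit)$ is fully faithful, and its essential image consists of the Segal presheaves.
\end{thm}

\subsection{Operations on Segal presheaves}

Let $\iota_\G\in(F\G)(\G)$ be the unit $\Upsilon\G\to F\G$ of the adjunction. By \eqref{eq:structures}, there are bijections
\begin{equation}\label{eq:adj}
NA(\G)=\CO(F\G,A)\xrightarrow{\ \cong\ }A(\G),\qquad f\longmapsto f\iota_\G,
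\end{equation}
natural in $A$ and in \'etale morphisms. For $\G$ in $\Bs$, they give a natural isomorphism of species $RNA\cong A$, which will be treated as an identity. For general $\G$, naturality in the morphisms $b\colon\C\to\G$ then says that \eqref{eq:adj} is the Segal map of $NA$. So nerves are Segal presheaves.

\begin{lem}\label{lem:ops}
The functor $R$ lifts to a functor from Segal presheaves to precircuit operads, in such a way that $RNA=A$ as precircuit operads.
\end{lem}

\begin{proof}
Let $\theta$ be one of the operations of Definition~\ref{def:pre}. Applying it to $\iota_{\G_\theta}$ gives an element of $(F\G_\theta)_{X_\theta}$. By \eqref{eq:adj}, this is a morphism $\bar\theta\colon\C_{X_\theta}\to\G_\theta$ in $\Xit$. For a Segal presheaf $P$, define $\theta$ on $RP$ to be the composite
\[RP(\G_\theta)\xrightarrow{\ s^{-1}\ }P(\G_\theta)\xrightarrow{\ P(\bar\theta)\ }P(\C_{X_\theta})=RP_{X_\theta}.\]
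Both maps are natural in $P$, so morphisms of Segal presheaves induce homomorphisms.

Suppose that $P=NA$. Any $\alpha\in A(\G_\theta)$ equals $f\iota_{\G_\theta}$ for a unique homomorphism $f\colon F\G_\theta\to A$. The new operation sends $\alpha$ to $f\circ\bar\theta$, that is, to the element
\[f(\theta(\iota_{\G_\theta}))=\theta(f\iota_{\G_\theta})=\theta(\alpha).\]
So it is the original operation of $A$.
\end{proof}

\subsection{The proof of the nerve theorem}

The representable presheaf $\Xit(-,\G)$ is the nerve $NF\G$. In particular, it is a Segal presheaf, and Lemma~\ref{lem:ops} applies to morphisms out of it.

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
Let $P$ be a Segal presheaf. By the Yoneda lemma, each $p\in P(\G)$ determines a morphism $y_p\colon NF\G\to P$ with $y_p(\id)=p$. By Lemma~\ref{lem:ops},
\[\hat p:=R(y_p)\colon F\G\longrightarrow RP\]
is a homomorphism. The Segal map of $NF\G$ sends $\id$ to $\iota_\G$, so naturality of $s$ gives
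\begin{equation}\label{eq:key}
\hat p\,\iota_\G=s(p).
\end{equation}
Since $s$ is surjective, \eqref{eq:key} shows that every element of $RP(\G)$ lifts along a homomorphism from the circuit operad $F\G$. By Lemma~\ref{lem:lift}, $RP$ is a circuit operad.

Consequently, $p\mapsto\hat p$ is a map
\[P(\G)\longrightarrow\CO(F\G,RP)=NRP(\G).\]
By \eqref{eq:key}, its composite with the bijection \eqref{eq:adj} is the bijection $s$, so it is bijective. It is natural in $\G$: for $g\in\Xit(\K,\G)$ we have $y_{P(g)p}=y_p\circ Ng$, and applying $R$ gives $\widehat{P(g)p}=\hat p\circ g$. It is natural in $P$: for $\phi\colon P\to Q$ we have $y_{\phi p}=\phi\circ y_p$, and so $\widehat{\phi p}=R\phi\circ\hat p$.

Thus $NR\cong\id$ on Segal presheaves, and $RN\cong\id$ on $\CO$ by Lemma~\ref{lem:ops}. Hence $N$ is an equivalence from $\CO$ to the full subcategory of Segal presheaves.
\end{proof}

With Theorem~\ref{thm:intro-monad}, this proves Theorem~\ref{thm:intro-nerve}.

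\begin{rmk}
The contracted unit $\zeta^{1\ddagger2}\epsilon(c)$ is a circle, and a circle is not a graph. This is the `problem of loops' of \cite[Section~6]{Ray21}. It causes no difficulty here, because only the \emph{variables} of an operation or axiom need to have the shape of a graph. Its \emph{value} may be any element of a free algebra. For instance, the circle in $F\stick$ is simply a morphism $\C_\varnothing\to\stick$ of $\Xit$.
\end{rmk}

\begin{rmk}
The proof applies unchanged to any full subcategory of $\Xit$ that contains the graphs in Definitions~\ref{def:pre} and~\ref{def:CO}. Graphs with at most three vertices are therefore enough.

The operations and axioms of modular operads \cite[Section~5]{Ray22} all have connected graphs as their shapes. So the same argument, with free modular operads in place of $F\G$, proves the nerve theorem for modular operads announced in \cite{JK11} and established in \cite{HRY20,Ray21}.
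\end{rmk}

\section{The iterated distributive law}\label{sec:dist}

Raynor's three monads can be found inside $\OO$. Let $T,D,L\subset O$ be the subfunctors, with the same colours as $O$, that consist of the following diagrams:
\begin{itemize}
\item for $T$, the connected regular diagrams (connected diagrams are nonempty);
\item for $D$, a single corolla, a single stick or a single circle;
\item for $L$, the finite disjoint unions of corollas.
\end{itemize}
Each class contains the corollas and is closed under substitution, so these are submonads $\mathbb T,\mathbb D,\mathbb L$ of $\OO$.

Recall that a distributive law $M'M\Rightarrow MM'$ is a natural transformation compatible with the two units and the two multiplications \cite{Bec69}. By \cite{Che11}, laws $TD\Rightarrow DT$, $TL\Rightarrow LT$ and $DL\Rightarrow LD$ make $LDT$ a monad whenever the two induced composites $TDL\Rightarrow LDT$ agree. Its multiplication uses the laws to reorder the letters of $LDTLDT$, and then multiplies equal letters.

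\begin{prop}
There are three such laws, and the composite monad $\mathbb{LDT}$ is isomorphic to $\OO$.
\end{prop}

\begin{proof}
For any word $W$ in the letters $L,D,T$, substitution gives a natural map $m_W\colon W\Rightarrow O$. The map $m_{DT}$ is injective, and its image consists of the connected diagrams, including single sticks and single circles. Decomposition into components then shows that $m_{LDT}$ is bijective. It also shows that $m_{LT}$ and $m_{LD}$ are injective, with images the regular diagrams and the disjoint unions of corollas, sticks and circles, respectively.

The images of $m_{TD}$, $m_{TL}$ and $m_{DL}$ lie in those of $m_{DT}$, $m_{LT}$ and $m_{LD}$, respectively. Hence there are unique natural transformations $TD\Rightarrow DT$, $TL\Rightarrow LT$ and $DL\Rightarrow LD$ that commute with the maps $m_W$.

By the monad laws for $\OO$, every composite built from these transformations and from the units and multiplications of $\mathbb L,\mathbb D,\mathbb T$ commutes with the maps $m_W$. By injectivity, two parallel composites of this kind agree whenever their codomain is $DT$, $LT$, $LD$ or $LDT$. This gives the distributive law axioms and the equality of the two maps $TDL\Rightarrow LDT$. The unit and multiplication of $\mathbb{LDT}$ are also such composites, so $m_{LDT}$ is an isomorphism of monads.
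\end{proof}

\end{document}
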